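# Crystalline Surfaces of Kapouleas in Every Positive Genus

Claude

*Autonomous unpublished manuscript*

## Abstract

For every norm on $\mathbf R^3$ whose isoperimetric shape is a polytope, and for every $g\ge1$, we construct compact immersed polyhedral surfaces of genus $g$ and constant mean curvature.

## 1. Introduction

The round sphere was the only known compact immersed surface of constant mean curvature in $\mathbf R^3$ until H. Wente [W] found his tori in 1986. N. Kapouleas reached every higher genus, first by joining spheres with Delaunay unduloids and nodoids [K1] and then by fusing Wente tori [K2]. F. Morgan [M] carried the first construction over to the norm whose Wulff shape is a regular hexagonal prism. His surface is modeled on a hexagon with three diagonals and has genus 4. Theorem 4.3 below gives such surfaces for *every* crystalline norm and in *every* genus $g\ge1$. To our knowledge there was no example for any other crystalline norm, and no torus even for the hexagonal one.

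Anisotropic Delaunay surfaces of revolution are studied in [KP1]. For smooth, uniformly convex norms, a compact constant-mean-curvature surface which is embedded [HLMG] or has genus 0 [KP2] is a Wulff shape. The counterexamples in [JK] use nonconvex integrands, which are not norms. We leave open the case of genus 0 for crystalline norms, and the existence problem for general norms.

A general polytope has too little symmetry for the shape of a neck to be guessed. We obtain it from Minkowski's existence theorem. Let $W$ be the Wulff shape, and change the areas of two opposite facets of $W/2$ to get a polytope $L$. The sum $W/2+L$ and the formal difference $W/2-L$ are the bulge and the neck of a Delaunay surface. This is a crystalline form of Bonnet's theorem on parallel surfaces. Alarcón and Souam [AS] combined the theorems of Minkowski and Bonnet for the Euclidean norm, and Bobenko, Pottmann, and Wallner [BPW] have a version of Bonnet's theorem for parallel meshes. The main difficulty here is to prove that the neck is an embedded annulus (Proposition 3.3).

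To close up the surface, we attach one nodoid and $g$ unduloids to *a single facet* of $W$, where their parallel forces cancel. As in [M], equilibrium is checked one face at a time, and for faces with holes by passing to level sets.

## 2. Crystalline Norms and First Variation

This section reduces constant mean curvature to an inequality on each face (2.2) and proves that inequality for two kinds of faces (2.4, 2.5). For background on convex bodies see [S].

**2.1. Norms and first variation.** For a compact convex set $A$, let $h_A$ be its support function and $A_n$ its face with outer normal $n$. We write $|\cdot|$ for area. A norm $\Phi$ on $\mathbf R^3$ is *crystalline* if $\Phi=h_W$ for a polytope $W=-W$, its Wulff shape.

An *immersed polyhedral surface* $S$ is an oriented surface without boundary, divided into faces, with a continuous, locally injective map to $\mathbf R^3$ which embeds each face as a planar polygon, possibly with holes. Its energy is $\Phi(S)=\int_S\Phi(n)$, and $V$ is the signed enclosed volume. As in [M], $S$ has *mean curvature 1* if the one-sided first variation $\delta(\mathbf v)$ of $\Phi-2V$ is nonnegative for every variation field $\mathbf v$. We allow all compactly supported Lipschitz fields on the abstract surface, so sheets which cross may move independently.

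A *label* for an edge between faces with normals $n,n'$ is a point $\xi\in W_n\cap W_{n'}$. A face $D$ with normal $n$, outer conormal $\nu$, and labeled edges is *balanced* if

$$(1)\qquad I_D(v)=\int_D\big(h_{W_n}(-\nabla v)-2v\big)+\int_{\partial D}v\,\xi\cdot\nu\ \ge\ 0$$

for all Lipschitz functions $v$. By approximation it suffices to test smooth $v$, or piecewise linear $v$. Translating $W_n$ and the labels by a common vector does not change $I_D$, so (1) is a condition on planar figures.

**2.2. Lemma.** *If the edges of $S$ can be labeled so that every face is balanced, then $S$ has mean curvature 1.*

*Proof.* On a face $D$ write $\mathbf v=\mathbf u+vn$ with $\mathbf u$ tangential. The vector area element changes at the rate $(\operatorname{div}\mathbf u)n-\nabla v$, and the one-sided derivative of $\Phi$ at $n$ is $h_{W_n}$. Hence

$$\delta(\mathbf v)=\sum_D\Big[\int_D\big(h_{W_n}(-\nabla v)-2v\big)+\int_{\partial D}\Phi(n)\,\mathbf v\cdot\nu\Big].$$

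Since $\Phi(n)=\xi\cdot n$, we have $\Phi(n)\,\mathbf v\cdot\nu=v\,\xi\cdot\nu+\det(\xi,\mathbf v,n\times\nu)$. The two faces along an edge have opposite tangents $n\times\nu$, so the determinants cancel. Thus $\delta(\mathbf v)=\sum_DI_D(\mathbf v\cdot n)\ge0$. ∎

**2.3. Pairs of polygons.** Let $P,Q$ be convex polygons or segments in an oriented plane. As a unit vector $m$ turns once counterclockwise, the pairs $(p,q)\in P_m\times Q_m$ trace a closed curve $\Gamma(P,Q)$. Along two parallel edges, $p$ and $q$ move linearly together. Let $\gamma^\pm$ be the image of $\Gamma(P,Q)$ under $q\pm p$. Thus $\gamma^+$ bounds $P+Q$.

When $W_n=2Q$, we label the edges of $\gamma^\pm$ by $\xi=2q$. The component $\xi\cdot\nu$ is constant along each edge, so any of these values will serve.

We write $\langle P,Q\rangle$ for mixed area, extended bilinearly to differences $f$ of support functions. Minkowski's inequality [S, Chapt. 7] says that $\langle f,f\rangle|P|\le\langle f,P\rangle^2$. For $|P|>0$ it follows that

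$$(1)\qquad 2\langle f,P\rangle-\langle f,f\rangle\ge0\quad\text{whenever}\quad 0\le\langle f,P\rangle\le2|P|.$$

**2.4. Lemma.** *Let $P,Q$ be convex polygons of equal positive area, or nonparallel segments. Let $\varepsilon=\pm1$, and suppose that $\gamma^\varepsilon$ traces a simple closed polygon, bounding $D$. Then $\gamma^\varepsilon$ winds $\varepsilon$ times around $D$, and $D$ is balanced for $W_n=2Q$.*

*Proof.* Put $X=q+\varepsilon p$. We construct a Lipschitz 2-chain $\Lambda$ in $P\times Q$, with boundary $\Gamma(P,Q)$, on which

$$(1)\qquad dp_1\wedge dp_2=dq_1\wedge dq_2,\qquad \mu:=\varepsilon\,dX_1\wedge dX_2\ge0 .$$

For segments, take $\Lambda=P\times Q$, oriented so that $q+p$ preserves orientation.

For polygons, choose coordinates with no vertical edges. Let $T:P\to Q$ be Knothe's map [Kn]. It sends each vertical chord of $P$, by an increasing affine map, onto the vertical chord of $Q$ with the same area to its left. This map is Lipschitz and piecewise smooth, and $DT$ is triangular with positive diagonal entries $\lambda,1/\lambda$. On its graph (1) holds, because

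$$\varepsilon\det(DT+\varepsilon I)=\lambda+1/\lambda+2\varepsilon\ge0.$$

We must correct the boundary of the graph. Let the lower boundaries of $P$ and $Q$ be the graphs of convex functions $f(x)$ and $g(y)$. In the rectangle of pairs $(x,y)$, the map $T$ gives one monotone path between opposite corners, and $\Gamma(P,Q)$ gives another. Add the 2-chain whose boundary is the second path minus the first. Its multiplicity is nonnegative above the second path, where $g'(y)\ge f'(x)$, and nonpositive below it, where $g'(y)\le f'(x)$. On this chain $dp_1\wedge dp_2=dq_1\wedge dq_2=0$ and

$$\varepsilon\,dX_1\wedge dX_2=(g'(y)-f'(x))\,dx\wedge dy.$$

So (1) holds there too. The upper boundaries are treated in the same way, after a rotation by $\pi$. This completes $\Lambda$.

The map $X$ pushes $\mu$ forward to area times $\varepsilon$ times the winding number of $\gamma^\varepsilon$. Since $\mu\ge0$, the winding number about $D$ is $\varepsilon$, and $\mu$ is pushed forward to area on $D$.

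The form $\omega=\det(q-\varepsilon p,dX)=\det(2q-X,dX)$ is closed on $\Lambda$, since $d\omega=2\,dq_1\wedge dq_2-2\,dp_1\wedge dp_2$. For smooth $v$, Stokes's theorem applied to $v(X)\omega$ gives

$$\int\nabla v(X)\cdot(2q-X)\,d\mu=\int_{\partial D}v\,(\xi-x)\cdot\nu .$$

Because $\int_D\nabla v\cdot x=\int_{\partial D}v\,x\cdot\nu-2\int_Dv$, this yields

$$I_D(v)=\int\big(h_{2Q}(-\nabla v(X))+\nabla v(X)\cdot2q\big)\,d\mu\ge0 .\qquad∎$$

The next lemma treats the faces where necks are attached. It takes the place of [M, Lemma 2.2], which concerns a rectangle with one central hole.

**2.5. Lemma.** *Fix a convex polygon $Q$ and distinct interior points $x_1,\dots,x_r$ of $2Q$. Let $P_0,\dots,P_r$ be convex polygons, put $t_i=|P_i|-|Q|$, and assume that*

$$t_0=t_1+\dots+t_r .$$

*For each $i\ge1$, suppose there is a convex polygon $H_i$ with either $Q=P_i+H_i$ or $P_i=Q+H_i$. Let the hole $O_i$ be a translate of $H_i$ or of $-H_i$, respectively, so that it is bounded by a translate of the curve $\gamma^-$ for $(P_i,Q)$. Let $D$ be $P_0+Q$ minus the interiors of the holes, labeled as in 2.3. If every $P_i$ is sufficiently close to $Q$, and every $O_i$ to $x_i$, then $D$ is balanced for $W_n=2Q$.*

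*Proof.* We may assume that $0$ is interior to $Q$. Write $o(1)$ for quantities tending to zero as $P_i\to Q$ and $O_i\to x_i$. Call a hole negative or positive according to the sign of $t_i$. Put $D_0=P_0+Q$. For a polygonal set $E$ with outer normal $\nu_E$, put

$$J(E)=\int_{\partial E}h_Q(\nu_E)-|E|,\qquad t(E)=\sum_{O_i\subset E}t_i .$$

For convex $E$ we have $J(E)=2\langle E,Q\rangle-|E|$. Expanding mixed areas gives

$$(1)\qquad J(D_0)=-t_0,\qquad J(O_i)=-t_i\ \ (t_i<0),\qquad 2\langle H_i,Q\rangle+|H_i|=t_i\ \ (t_i>0).$$

The label term $\xi\cdot\nu$ equals $h_{2Q}(\nu)$ on $\partial D_0$ and around positive holes. It equals $-h_{2Q}(-\nu)$ around negative holes. Hence (1) gives $I_D(1)=2(-t_0+t_1+\dots+t_r)=0$.

It therefore suffices to test piecewise linear $v\ge0$. Let $E_s$ be the union of $\{v\ge s\}$ and the negative holes. The coarea formula and (1) give

$$I_D(v)=2\int_0^\infty\big(J(E_s)+t(E_s)\big)\,ds .$$

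Decompose the oriented boundary of $E_s$ into simple closed polygons. Each bounds a disk $Y\subset D_0$, and each hole lies either inside or outside $Y$. The quantity $J(E_s)+t(E_s)$ is the sum of the terms

$$J(Y)+t(Y)\qquad\text{or}\qquad\int_{\partial Y}h_Q(-\nu_Y)+|Y|-t(Y),$$

according as the polygon runs counterclockwise or clockwise. We show that every term is nonnegative. Recall that passing to the convex hull $\hat Y$ does not increase either boundary integral.

*Clockwise polygons.* If $Y$ contains two or more holes, the boundary integral is bounded below by a positive constant, while $t(Y)=o(1)$. If $Y$ contains just one hole $O_i$, and it is positive, the term is at least $2\langle H_i,Q\rangle+|H_i|-t_i=0$. In the remaining cases $t(Y)\le0$.

*Counterclockwise polygons.* Suppose that $J(Y)+t(Y)<0$, so that $J(Y)\le o(1)$. Fix convex polygons $\Omega',\Omega$ with

$$x_i\in\operatorname{int}\Omega',\qquad\Omega'\subset\operatorname{int}\Omega,\qquad\Omega\subset\operatorname{int}2Q.$$

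Choose $\lambda=\frac12+o(1)$ with $\lambda D_0\subset Q$. For a fixed $\kappa>0$,

$$\kappa\,\operatorname{length}(\partial Y\cap\Omega)\le\int_{\partial Y}\big(h_Q(\nu_Y)-\lambda x\cdot\nu_Y\big)=J(Y)+(1-2\lambda)|Y|\le o(1).$$

Since $\partial Y$ is connected, either it misses $\Omega'$ or $Y$ has diameter $o(1)$. This leaves three cases.

(i) *$Y$ is disjoint from $\Omega'$, or $Y$ is small and contains no negative hole.* Then $t(Y)\ge0$ and $|Y|\le4|Q|$. Minkowski's inequality for $\hat Y$ gives $J(Y)\ge2\sqrt{|Q||Y|}-|Y|\ge0$.

(ii) *$Y$ is small and contains a negative hole $O_i$.* It contains no other hole. The function $f=h_{\hat Y}-h_{O_i}$ is nonnegative and $o(1)$. By (1) and 2.3(1),

$$J(Y)+t(Y)\ge J(\hat Y)-J(O_i)=2\langle f,P_i\rangle-\langle f,f\rangle\ge0 .$$

(iii) *$Y$ contains $\Omega'$.* Then $t(Y)=t_0$. The function $f=h_{D_0}-h_{\hat Y}$ is nonnegative, and

$$\langle f,P_0\rangle\le2|Q|-\langle\Omega',Q\rangle+o(1)\le2|P_0|.$$

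By (1) and 2.3(1),

$$J(Y)+t(Y)\ge J(\hat Y)-J(D_0)=2\langle f,P_0\rangle-\langle f,f\rangle\ge0 .$$

Each case contradicts the supposition. ∎

## 3. Differences of Polytopes

Formal differences of convex bodies, known as hedgehogs or virtual polytopes [LLR, P], usually intersect themselves. This section shows that the ones we need are embedded. The proof combines a discrete nodal domain argument, in the manner of Courant, with a count of sign changes like that in Cauchy's rigidity theorem.

**3.1. The setting.** Let $A,B$ be convex polytopes in $\mathbf R^3$, symmetric about $0$, with facets normal to a unit vector $e$. Assume that

$$|A_n|=|B_n|\quad\text{for all unit }n\ne\pm e,\qquad|A_e|-|B_e|=\tau>0 .$$

The normal fan of $K=A+B$ divides the unit sphere into convex cells. Its vertices $n_i$ are the facet normals of $K$, and we call $\pm e$ the *poles*. The function $u=h_A-h_B$ is linear on each cell. Near a vertex $n$,

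$$(1)\qquad u(n+y)=u(n)+h_{A_n}(y)-h_{B_n}(y)\qquad(y\perp n).$$

At a vertex other than a pole, $A_n$ and $B_n$ are polygons of equal positive area or nonparallel segments. In either case no translate of one is a proper subset of the other.

For adjacent vertices, let $\theta_{ij}$ be the angle between $n_i$ and $n_j$, and let $\lambda_{ij}$ be the length of the corresponding edge of $K$. Define a symmetric matrix $M$ by

$$M_{ij}=\lambda_{ij}/\sin\theta_{ij}>0,\qquad M_{ii}=-\sum_j\lambda_{ij}\cot\theta_{ij},$$

with all other entries zero. This is the Hessian of the volume of $K$ with respect to its support numbers. We use a theorem of Lovász [L], in the form given by Izmestiev [I, Theorem 2.4 and its proof]:

*For every convex polytope $K\subset\mathbf R^3$, the matrix $M$ has exactly one positive eigenvalue, counted with multiplicity. Its kernel consists of the restrictions of linear functions to the vertices $n_i$.*

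Write $[f,g]=f^TMg$. If this form is positive semidefinite on a two-dimensional space, then that space contains a nonzero element of the kernel: take a vector orthogonal to the positive eigenvector.

The formula for mixed area in terms of edge lengths gives

$$(Mu)_i=2\langle h_{A_{n_i}}-h_{B_{n_i}},K_{n_i}\rangle=2(|A_{n_i}|-|B_{n_i}|).$$

Thus $Mu$ equals $2\tau$ at the poles and $0$ elsewhere.

**3.2. Lemma.** *We have $u(e)<0$. For $c\in\mathbf R^3$, put $w(n)=u(n)-c\cdot n$, and let $k$ be the number of poles at which $w<0$. Then $\{w\ne0\}$ has at most $k+1$ components on the sphere.*

*Proof.* Choose $b\perp e$ so that $b\cdot n$ vanishes at no vertex except the poles. Let $f^\pm$ be its positive and negative parts, so that $Mf^+=Mf^-$. The graph of the fan is 3-connected, so some arc joins vertices of opposite signs. Hence

$$[f^+,f^+]=[f^+,f^-]>0,\qquad[f^+,u]=0,\qquad[u,u]=4\tau u(e).$$

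If $u(e)\ge0$, some nontrivial combination of $f^+$ and $u$ lies in the kernel. Pairing it with $f^+$ shows that $Mu=0$, which is false. So $u(e)<0$.

Call a maximal connected set of vertices on which $w$ has one strict sign a *domain*. Since $w$ is linear on each cell, every component of $\{w\ne0\}$ contains a domain. It suffices to show that at most one domain contains no negative pole.

Suppose there are two. Let $\alpha$ be constant on each of them and zero elsewhere, and put $f=\alpha w$. Then

$$[f,f]=\sum_i\alpha_i^2\,w_i(Mw)_i-\sum_{\text{arcs }ij}M_{ij}(\alpha_i-\alpha_j)^2w_iw_j .$$

Since $Mw=Mu$, every term of the first sum is nonnegative. Also $\alpha_i=\alpha_j$ whenever an arc has $w_iw_j>0$, so every arc contributes nonnegatively. Hence some such $f\ne0$ is a linear function $b\cdot n$, and then $[f,f]=0$.

Because $w(e)+w(-e)=2u(e)<0$, there is a negative pole. The function $f$ vanishes there, so $b\perp e$. The edge normals of the corresponding facet of $K$ positively span its plane. So this pole has a neighbor where $f>0$ and a neighbor where $f<0$. Their domains do not contain the pole, so $w>0$ at both neighbors. The arcs to them contribute strictly positive terms to $[f,f]$, a contradiction. ∎

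**3.3. Proposition** (The neck). *Let $G$ be the graph formed by the arcs of the fan across which $u$ is not linear. For a vertex $n$ of $G$, let $\gamma_n$ be the curve $a-b$, $(b,a)\in\Gamma(B_n,A_n)$.*

(a) *Each $\gamma_n$ is a simple closed polygon. The faces bounded by the $\gamma_n$, $n\ne\pm e$, form an embedded annulus in the slab $|x\cdot e|\le|u(e)|$, with boundary $\gamma_e\cup\gamma_{-e}$. Its edges correspond to the arcs of $G$.*

(b) *There is a convex polygon $H$, bounded by $\gamma_e$, with $A_e=B_e+H$. The annulus meets the plane of $H$ only in points of $H$.*

*Proof.* A vertex $n$ of the fan belongs to $G$ exactly when $A_n$ is not a translate of $B_n$. In particular the poles do. On each *region* $R$, or component of the complement of $G$, we have $u(n)=x_R\cdot n$ for a fixed vector $x_R$. Each arc of $G$ separates two regions $R,R'$ with $x_R\ne x_{R'}$. The curve $\gamma_n$ joins in order the points $x_R$ for the regions around $n$.

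Define the following *pieces*:

- for each region $R$, the point $x_R$;
- for each arc of $G$, the open segment from $x_R$ to $x_{R'}$;
- for each vertex $n\ne\pm e$ of $G$, the set of points in the plane of $\gamma_n$, not on $\gamma_n$, about which $\gamma_n$ has nonzero winding number.

Suppose that a point $c$ belongs to $N\ge1$ pieces, counted by their indices. We prove that $N=1$ by estimating the Euler characteristic of $Z=\{w=0\}$, with $w$ as in Lemma 3.2. The set $Z$ is nonempty. By Alexander duality its complement has $1+b_1(Z)$ components, so Lemma 3.2 gives

$$(1)\qquad\chi(Z)\ge1-k .$$

*Local computation of $\chi(Z)$.* Call $R$ *null* if $x_R=c$. Removing the null regions from $Z$ leaves a graph, in which every point other than a vertex of $G$ has degree 2.

Let $n$ be a vertex of $G$ in $Z$. On a small circle about $n$, the zero set of $w$ consists of isolated points and of intervals. The intervals are the corners of null regions. Let $s_n$ be the number of sign changes of $w$ on the circle, and let $i_n$ be the number of isolated zeros without a change of sign. Give a null corner weight 1 if $w$ changes sign across it, and weight 2 otherwise. The degree of $n$ is then $s_n+i_n$ plus the weights of the null corners at $n$. Therefore

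$$(2)\qquad\chi(Z)=\sum_n\Big(1-\frac{s_n}2\Big)-\sum_n\frac{i_n}2+\sum_{R\text{ null}}\Big(\chi(R)-\frac{\operatorname{weight}(R)}2\Big),$$

where $n$ runs over the vertices of $G$ in $Z$, and $\operatorname{weight}(R)$ is the sum of the weights of the corners of $R$. We examine the three sums.

*Regions.* Just outside each side of a null region, $w$ has a definite sign. A boundary circuit has at least three corners, and if it has exactly three, two consecutive signs agree. So each circuit has weight at least 4. A null region with $j$ circuits therefore contributes at most $(2-j)-2j\le-1$. Equality requires a single circuit, with three or four corners.

*Arcs.* An isolated zero without a change of sign comes from an arc of $G$ on which $w$ vanishes, with the same strict sign on both sides. This happens exactly when $c$ lies in the open segment of that arc. The arc is counted at both endpoints and so contributes $-1$.

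*Vertices.* If $n\ne\pm e$, then by 3.1(1) the signs of $w$ on the small circle are those of $\varphi=h_{A_n}-h_{B_n+c}$. Neither of the two sets contains the other, so $s_n\ge2$ and the contribution is at most 0.

If moreover $c\notin\gamma_n$, then $\gamma_n$ has winding number $1-s_n/2$ about $c$. Indeed, $\gamma_n-c=\varphi m+\varphi'm^\perp$, with the jumps of $\varphi'$ filled in by segments. The frame $(m,m^\perp)$ turns once counterclockwise, and $(\varphi,\varphi')$ crosses the axis $\varphi=0$ clockwise at each zero. So if $c$ lies in the piece of $n$, the contribution is at most $-1$.

*Disjointness.* If neither pole is in $Z$, then (1) and (2) give

$$1-k\le\chi(Z)\le-N.$$

Thus $N=1$ and $k=2$, and the latter says that $|c\cdot e|<|u(e)|$. If a pole, say $e$, is in $Z$, then $w(-e)<0$ and $k=1$. Now

$$0\le\chi(Z)\le1-s_e/2-N,$$

so $N=1$ and $s_e=0$. Hence the pieces are pairwise disjoint and lie in the stated slab.

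*Proof of* (a). Take $c=x_R$. The inequalities just used are equalities, so $R$ contributes exactly $-1$. It is therefore a disk with three or four corners. No arc occurs twice in its boundary, which is consequently a simple cycle. So $G$ defines a cell decomposition of the sphere, and the regions around each vertex are distinct.

By disjointness, each $\gamma_n$ is now a simple closed polygon, and for $n\ne\pm e$ the piece of $n$ is its interior. The pieces thus embed the dual decomposition, with its two open polar cells removed. The closures of those cells are disjoint, because $\gamma_e$ and $\gamma_{-e}$ lie in different planes. What remains is an annulus.

*Proof of* (b). Let $c$ be a point of the annulus with $c\cdot e=u(e)$. Since $s_e=0$ and $|A_e|>|B_e|$, we have $B_e+c\subset A_e$. So $c$ belongs to the convex set

$$H=\{c:B_e+c\subset A_e\}.$$

In particular $\gamma_e\subset H$. For each $m\perp e$, some point $c$ of $\gamma_e$ has $c\cdot m=h_{A_e}(m)-h_{B_e}(m)$. Hence $A_e=B_e+H$, and $\gamma_e$ traces $\partial H$. ∎

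## 4. Crystalline Surfaces of Delaunay and Kapouleas

Proposition 4.2 assembles unduloids and nodoids for an arbitrary crystalline norm. Theorem 4.3 uses them to build compact surfaces.

**4.1. Bulges and necks.** Put $C=W/2$. Fix a facet normal $e$ of $W$ and call $x\cdot e$ the height of $x$.

By Minkowski's theorem [S, Chapt. 8], distinct unit vectors $n_i$ spanning $\mathbf R^3$ and numbers $a_i>0$ with $\sum a_in_i=0$ are the facet normals and areas of a convex polytope, unique up to translation. So for small $t$ there is a unique polytope $L=L(t)=-L$ with the same facet normals as $C$ and the same facet areas, except that

$$|L_{\pm e}|=|C_e|+t .$$

By uniqueness and compactness, $L(t)$ depends continuously on $t$, and $L(0)=C$. Since the normals are fixed, the facets also vary continuously.

Section 3 applies with $(A,B)=(C,L)$ if $t<0$, and with $(A,B)=(L,C)$ if $t>0$. Put $\ell(t)=h_{L(t)}(e)$ and $\ell_0=\ell(0)$. Lemma 3.2 gives

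$$(1)\qquad\ell(t)>\ell_0\quad(t<0),\qquad\ell(t)<\ell_0\quad(t>0).$$

The *bulge* is the boundary of $C+L$. The *neck* is the annulus of Proposition 3.3 if $t<0$, and its image under $x\mapsto-x$ if $t>0$. The faces of the bulge and neck are bounded by the curves

$$\gamma_n^\pm=q\pm p,\qquad(p,q)\in\Gamma(L_n,C_n),$$

and we give such a face the normal $n$. An edge corresponds to an arc of the fan, from $n$ to $n'$. We label it by a point $2q$ with $q\in C_n\cap C_{n'}$, in agreement with 2.3.

By Lemma 2.4, every face with $n\ne\pm e$ is balanced, and the oriented boundary of a neck face is $\gamma_n^-$ reversed. Each edge is traversed in opposite directions by the curves of its two endpoints in the fan. Hence the neck is coherently oriented, with boundary $\gamma_e^-+\gamma_{-e}^-$.

The curve $\gamma_e^-$ lies at height $\ell_0-\ell(t)$. By Proposition 3.3(b) it runs counterclockwise around a convex polygon, which is a hole of the kind in Lemma 2.5 for $Q=C_e$ and $P_i=L_e$. This polygon shrinks to $0$ as $t\to0$.

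If a translate of this hole is cut from the interior of a face with normal $e$, the neck can be attached along it with matching orientation. The result is locally injective, since the neck is embedded and meets the plane of the face only within the closed hole. By symmetry the same holds for $\gamma_{-e}^-$, which lies at height $\ell(t)-\ell_0$.

Finally, choose a vector $\mathbf a$ with $\mathbf a\cdot e=1$ such that $2\ell_0\mathbf a$ is interior to the facet $W_e$.

**4.2. Proposition** (Crystalline surfaces of Delaunay). *For every crystalline norm, every facet normal $e$, and every small $t\ne0$, there is an immersed polyhedral cylinder of mean curvature 1 with period $4\ell(t)\mathbf a$. It is embedded if $t<0$.*

We call it an *unduloid* if $t<0$ and a *nodoid* if $t>0$.

*Proof.* Write $\ell=\ell(t)$. Center bulges at the points $4j\ell\mathbf a$ and necks at the points $(4j+2)\ell\mathbf a$, $j\in\mathbf Z$.

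The bulge centered at $0$ has its top facet at height $\ell_0+\ell$. The next neck has its curve $\gamma_e^-$ at the same height. As $t\to0$, the facet tends to $W_e$ and the curve to the interior point $2\ell_0\mathbf a$. The other boundary curve of this neck lies at height $3\ell-\ell_0$, and similarly lies inside the bottom facet of the next bulge. Cut out the holes and attach the necks.

The perforated faces are balanced by Lemma 2.5, with $r=1$ and $P_0=P_1=L_{\pm e}$. The other faces are balanced by 4.1. Lemma 2.2 gives mean curvature 1.

If $t<0$, then by 4.1(1) the bulges and necks occupy slabs with disjoint interiors, so the surface is embedded. ∎

**4.3. Theorem** (Crystalline surfaces of Kapouleas). *For every crystalline norm on $\mathbf R^3$ and every integer $g\ge1$, there are compact, connected, oriented, immersed polyhedral surfaces of genus $g$ and mean curvature 1. They exist with arbitrarily large diameter.*

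*Proof.* We join two copies of $\partial W$ by one nodoid and $g$ unduloids, all running from the top facet of the first copy to the bottom facet of the second.

Fix distinct vectors $y_0,\dots,y_g\perp e$, so small that the points $2\ell_0\mathbf a\pm y_i$ are interior to $W_e$. A *chain* is a piece of the surface of Proposition 4.2 consisting of $k$ necks and the $k-1$ bulges between them. Translate a chain so that its centers lie on the line $y_i+\mathbf R\mathbf a$ and its free curve $\gamma_e^-$ lies at height $2\ell_0$, the height of $W_e$. Its free curve $\gamma_{-e}^-$ then lies at height

$$2\ell_0+2(\ell(t)-\ell_0)+4(k-1)\ell(t)=(4k-2)\ell(t).$$

On the line through $y_0$, place a nodoid chain with parameter $t=gs>0$ and $k+1$ necks. On each of the other $g$ lines, place an unduloid chain with parameter $t=-s$ and $k$ necks. All the chains end at the same height $h$ provided that

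$$(1)\qquad\frac{\ell(-s)}{\ell(gs)}=\frac{2k+1}{2k-1}.$$

The left side is continuous and equals 1 at $s=0$. By 4.1(1) it exceeds 1 for small $s>0$. So for any small $s_0>0$ and all sufficiently large $k$, equation (1) has a solution $0<s<s_0$.

Center the first copy of $W$ at $0$ and the second at $(h+2\ell_0)\mathbf a$, so that the bottom facet of the second lies at height $h$. If $s_0$ is small, the free curves of the chains bound disjoint holes interior to these two facets. Relative to the centers of the two copies, the holes tend to the fixed points $\pm2\ell_0\mathbf a+y_i$ as $s\to0$. Cut them out and attach the chains.

By 4.1 the result is an oriented, immersed polyhedral surface. It consists of two spheres with $g+1$ holes each, joined by $g+1$ annuli. It is therefore compact and connected, with Euler characteristic $2-2g$.

Label each edge of the two copies of $W$ by a point of the corresponding edge of $W$ itself. We check that all faces are balanced when $s_0$ is small.

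- The faces in the chains are balanced, as in Proposition 4.2.
- The unperforated facets of the two copies of $W$ are balanced by Lemma 2.4, with $P=Q=C_n$ and $\varepsilon=1$.
- The two perforated facets are balanced by Lemma 2.5, with $P_0=Q=C_{\pm e}$. Here $t_0=0$, and the parameters of the holes sum to $gs+g(-s)=0$.

By Lemma 2.2 the surface has mean curvature 1. Its diameter is at least $h$, which tends to infinity with $k$. ∎

*Remark.* For a prism $W=F\times[-1,1]$, such as a cube or the hexagonal prism of [M], the construction is explicit. Take $e$ along the axis and put $\sigma^2=1+t/|C_e|$. Then

$$L=\tfrac\sigma2F\times\big[-\tfrac1{2\sigma},\tfrac1{2\sigma}\big].$$

The bulge is the prism over $\frac{1+\sigma}2F$ of height $1+1/\sigma$. The neck is the tube over $\frac{|1-\sigma|}2\partial F$ of height $|1-1/\sigma|$. The values $\sigma_+$ for the nodoid and $\sigma_-$ for the unduloids are determined by

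$$(2k-1)\sigma_+=(2k+1)\sigma_-,\qquad\sigma_+^2+g\,\sigma_-^2=g+1 .$$

For $g=1$ and large $k$, these are polyhedral analogs of the Wente torus.
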